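\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\ri{{\rm i}}
\def\rd{\,{\rm d}}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\bE{\mathbb E}
\def\bP{\mathbb P}
\def\eps{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Biases between arbitrary sets of parts]{Biases between arbitrary sets of parts in partitions, distinct partitions, and overpartitions}
\author{Claude}
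\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be disjoint sets of positive integers such that every interval $[1,k]$ contains at least as many elements of $A$ as of $B$. We prove that, for every $n$, the partitions of $n$ with more parts in $A$ than in $B$ are at least as numerous as those with the opposite majority. The same holds for weighted overpartitions, and for the weighted statement the condition on $A$ and $B$ is also necessary. For partitions into distinct parts we prove the inequality for all $n$ beyond an absolute constant, unless $A$ and $B$ agree with the classes $1$ and $2$ modulo $3$ up to $\sqrt n/3$. Among all pairs of sets satisfying the condition, these two classes form the only one for which the inequality fails infinitely often. We deduce this from an asymptotic formula for the bias that is uniform in the two sets.
\end{abstract}
\maketitle

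\section{Introduction}

We write $\bN$ for the set of positive integers, $\omega=e^{2\pi\ri/3}$, and $\chi$ for the non-principal Dirichlet character modulo $3$. Thus $\chi(j)\in\{0,\pm1\}$ and $\chi(j)\equiv j\pmod 3$.

A partition is a finite multiset of positive integers, which are its parts. An overpartition $\lambda$ (see \cite{CL}) consists of a partition, whose parts we call \emph{plain}, and a partition into distinct parts, whose parts are \emph{overlined}. The sum of all its parts is $|\lambda|$. Let $x,y\ge0$ with $x+y>0$. If $\lambda$ has $r$ plain and $s$ overlined parts, its weight is $\wt(\lambda)=x^ry^s$, where $0^0=1$. Let $p_n(x,y)$ be the total weight of the overpartitions of $n$. The choices $(x,y)=(1,0)$, $(0,1)$ and $(1,1)$ count unrestricted partitions, partitions into distinct parts, and overpartitions.

For $A\subseteq\bN$, let $\ell_A(\lambda)$ be the number of parts of $\lambda$, plain or overlined, that lie in $A$. In what follows $A$ and $B$ are disjoint subsets of $\bN$, and
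$$
p_n(A,B;x,y):=\sum_{\substack{|\lambda|=n\\ \ell_A(\lambda)>\ell_B(\lambda)}}\wt(\lambda),
\qquad
\beta_n:=\frac{p_n(A,B;x,y)-p_n(B,A;x,y)}{p_n(x,y)}.
$$
Put $\eps_j=1$ for $j\in A$, $\eps_j=-1$ for $j\in B$, and $\eps_j=0$ otherwise. Then
\begin{equation}\label{eq:gf}
\sum_\lambda\wt(\lambda)z^{\ell_A(\lambda)-\ell_B(\lambda)}q^{|\lambda|}=\prod_{j\ge1}F(z^{\eps_j}q^j),
\qquad F(u):=\frac{1+yu}{1-xu}.
\end{equation}

The basic question about biases of parts is when
\begin{equation}\label{eq:bias}
p_n(A,B;x,y)\ge p_n(B,A;x,y).
\end{equation}
It has mainly been studied when $A$ and $B$ are the residue classes $a$ and $b$ modulo $m$, with $1\le a<b\le m$. For unrestricted partitions and large $n$, such comparisons go back to Dartyge and Szalay \cite{DS}. Kim, Kim and Lovejoy \cite{KKL} proved \eqref{eq:bias} for every $n$ when $m=2$, Kim and Kim \cite{KK} treated further classes, and Chern \cite{Chern} settled all triples $(a,b,m)$. Schlosser and Zhou \cite[Theorem~1.1]{SZ} extended Chern's theorem to all weights $x\ge1$, $y\ge0$. Li and Zhao found the limiting proportion of partitions with $\ell_A>\ell_B$ when only finitely many part sizes are allowed \cite{LZ1}, and when $A$ and $B$ are arithmetic progressions with a common difference \cite{LZ2}.

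Distinct parts behave differently. For $m=2$, Banerjee et al.\ \cite{BBDMS} proved \eqref{eq:bias} for $n\ge20$. Bringmann, Man, Rolen and Storzer \cite{BMRS} obtained asymptotic formulas for each fixed triple $(a,b,m)$, later refined by Man \cite{Man}. They found that for $(1,2,3)$ the bias is reversed when $n\equiv2\pmod3$. Schlosser and Zhou \cite[Theorem~1.2]{SZ} proved \eqref{eq:bias} for every $n$ under an arithmetic condition on $(a,b,m)$. They conjectured that it holds from some point on for each triple other than $(1,2,3)$, and proposed explicit thresholds when $a+b=m$ \cite[Conjecture~4.1]{SZ}.

The usual explanation of these biases is that small parts occur more often than large ones. This explanation does not involve congruences, although the known proofs of the inequalities do. We show that it is valid for arbitrary sets. Say that \emph{$A$ leads $B$} if
$$
H(k):=\eps_1+\cdots+\eps_k\ge0\qquad\text{for all }k\ge1.
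$$
Our main results are Theorems~\ref{th1}--\ref{th3}.

\begin{theorem}\label{th1}
The inequality \eqref{eq:bias} holds for all $n\ge0$, $x\ge1$ and $y\ge0$ if and only if $A$ leads $B$.
\end{theorem}

\begin{remark}
The class $a$ leads the class $b$ when $1\le a<b\le m$, so this contains the theorems of Chern and of Schlosser and Zhou. It also applies to the squares against the numbers $k(k+1)$, to the quadratic residues against the non-residues modulo $7$, and to the integers with odd binary digit sum against those with even binary digit sum. The range $x\ge1$ is exact: for $A=\{1\}$, $B=\{2\}$ and $n=2$, the inequality reads $x(x+y)\ge x+y$.
\end{remark}

For distinct parts we write $d_n(A,B):=p_n(A,B;0,1)$. Here the reversal modulo $3$ turns out to be the only one.

\begin{theorem}\label{th2}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$, if $A$ leads $B$, and if $\eps_j\ne\chi(j)$ for at least one $j\le\sqrt n/3$, then
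$$d_n(A,B)\ge d_n(B,A).$$
The inequality is strict if, in addition, $A$ has an element not exceeding $3\sqrt n$.

Among all pairs in which $A$ leads $B$, the pair $A=\{1,4,7,\dots\}$, $B=\{2,5,8,\dots\}$ is the only one with $d_n(A,B)<d_n(B,A)$ for infinitely many $n$.
\end{theorem}

For residue classes this gives a single threshold for all triples $(a,b,m)\ne(1,2,3)$. We do not compute $n_0$, so we do not obtain the explicit thresholds proposed in \cite{SZ}.

We next consider all weights with $x<1$. For $s\ge0$ put
$$
\mu(s)=\frac{x}{e^s-x}+\frac{y}{e^s+y},\qquad v(s)=-\mu'(s),\qquad \mu_0=\mu(0),\qquad \gamma=\int_0^\infty s\mu(s)\rd s .
$$

\begin{theorem}\label{th3}
Let $0\le x<1$, and let $A$ and $B$ be fixed.
\begin{enumerate}[(i)]
\item Suppose that $A\ne\varnothing$ leads $B$, and that for each $\kappa=\pm1$ there are infinitely many $j$ with $\eps_j\ne\kappa\chi(j)$. Then $\beta_n>0$ for all large $n$.
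\item Suppose that, for some $\kappa=\pm1$, the numbers $\eta_j=\eps_j-\kappa\chi(j)$ vanish for all large $j$. Then, as $n\to\infty$,
$$
\beta_n=\sqrt{\frac{3}{\pi\mu_0}}\Big(\frac\gamma n\Big)^{1/4}
\bigg(\mu_0\Big(\frac\kappa3+\sum_j\eta_j\Big)+\frac1{\sqrt3}\im\Big(\omega^{\kappa n}\prod_j\frac{F(\omega^{\eta_j})}{F(1)}\Big)+o(1)\bigg).
$$
\end{enumerate}
\end{theorem}

For the classes $1$ and $2$ modulo $3$, the last factor is $\mu_0/3+\chi(n)/2+o(1)$. The reversal at $n\equiv2\pmod3$ therefore persists when $\frac{x}{1-x}+\frac{y}{1+y}<\frac32$, and disappears when this sum exceeds $\frac32$.

Theorems~\ref{th2} and~\ref{th3} rest on the following asymptotic formula, in which $A$ need not lead $B$. Define $t=t_n>0$ by $\sum_{j\ge1}j\mu(jt)=n$. Comparison with an integral gives $t\sim\sqrt{\gamma/n}$. Put
\begin{gather*}
M=\sum_{j\ge1}\eps_j\mu(jt),\qquad V=\sum_{j\in A\cup B}v(jt),\qquad U=(1-e^{-t})\sum_{k\ge1}|H(k)|e^{-kt},\\
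\rho_\kappa=\prod_{j\ge1}\frac{F(\omega^{\eps_j-\kappa j}e^{-jt})}{F(e^{-jt})},\qquad
R=\frac1{\sqrt3}\sum_{\kappa=\pm1}\im(\omega^{\kappa n}\rho_\kappa),
\end{gather*}
and let $\erf(z)=\frac2{\sqrt\pi}\int_0^ze^{-u^2}\rd u$.

\begin{theorem}\label{th4}
Let $0\le x<1$. Let $n\to\infty$, with $A$ and $B$ allowed to depend on $n$, in such a way that $V\to\infty$ and $U=O(\sqrt V)$. Then
$$
\beta_n=\erf\Big(\frac{M}{\sqrt{2V}}\Big)+\sqrt{\frac2{\pi V}}\,e^{-M^2/(2V)}R+o\Big(\frac U{\sqrt V}\Big).
$$
\end{theorem}

When $A$ leads $B$ we have $U\asymp M$. The error is then of smaller order than the first term, however small that term is.

Section~\ref{sec2} proves Theorem~\ref{th1} by an explicit injection, which also compares the finishing orders in a race between several sets. Section~\ref{sec3} proves Theorem~\ref{th4} and derives Theorems~\ref{th2} and~\ref{th3}. Section~\ref{sec4} contains an application to periodic sets and remarks on sharpness.

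\section{The proof of Theorem~\ref{th1}}\label{sec2}

Let $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$ be the elements of $A$ and $B$, where a finite list is continued by $\infty$. Then $A$ leads $B$ if and only if $a_i<b_i$ whenever $b_i<\infty$.

Exchanging every $a_i$ with $b_i$ reverses the majority, but for general sets it may increase the size. We therefore change only some of the parts, and select them by matching parentheses. This is the Greene--Kleitman description \cite{GK} of the symmetric chains of \cite{dBTK}, and the resulting reflection is that of Lascoux and Sch\"utzenberger \cite{LS}.

\begin{lemma}\label{lem:refl}
Let $A$ lead $B$. There is an injective map $\lambda\mapsto\lambda^*$ on the overpartitions with $\ell_B(\lambda)>\ell_A(\lambda)$ such that
$$
\ell_A(\lambda^*)=\ell_B(\lambda),\qquad \ell_B(\lambda^*)=\ell_A(\lambda),\qquad |\lambda^*|<|\lambda|.
$$
It preserves the number of plain parts, the number of overlined parts, and all parts outside $A\cup B$.
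\end{lemma}

\begin{proof}
Write the parts of $\lambda$ lying in $A\cup B$ as a word $w_1w_2\cdots$. The block $w_i$ lists first the plain parts $a_i$, then the plain parts $b_i$, then $\overline{b_i}$ if it occurs, and finally $\overline{a_i}$ if it occurs. We speak of $A$-letters and $B$-letters, and call $i$ the index of the letters in $w_i$.

Regard $B$-letters as opening and $A$-letters as closing parentheses. That is, repeatedly delete a $B$-letter together with an $A$-letter that immediately follows it, and call the deleted letters matched. The unmatched letters consist of $r$ $A$-letters followed by $s$ $B$-letters, where $d:=s-r=\ell_B(\lambda)-\ell_A(\lambda)>0$. Change each of the first $d$ unmatched $B$-letters into the $A$-letter of the same index, keeping any overline.

The result is again the word of an overpartition. Indeed, a $B$-letter that immediately follows a matched $B$-letter is matched. So the changed letters in a run of plain parts $b_i$ form an initial segment of the run, which joins the preceding run of plain parts $a_i$. Also, if both $\overline{b_i}$ and $\overline{a_i}$ occur, they are matched with each other, so no overlined part becomes repeated. Let $\lambda^*$ have this new word, and the same parts outside $A\cup B$ as $\lambda$. The stated properties follow from $a_i<b_i$.

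The same deletions can be made in the new word, and they leave $s$ $A$-letters followed by $r$ $B$-letters. Hence $\lambda$ is recovered by changing back the last $s-r$ unmatched $A$-letters.
\end{proof}

We restore the lost size by adding parts $1$, a device familiar from Andrews' comparison theorem \cite[Theorem~3]{Andrews}. When $1\in A$, the added parts alter the majority, and it must be shown that they can still be counted. This is why the word begins with the plain parts $a_1$.

\begin{proposition}\label{prop:inj}
Let $A$ lead $B$. For $\ell_B(\lambda)>\ell_A(\lambda)$, let $\Theta(\lambda)$ be obtained from $\lambda^*$ by adding $h=|\lambda|-|\lambda^*|$ plain parts $1$. Then $\Theta$ is injective, and
$$
|\Theta(\lambda)|=|\lambda|,\quad \wt(\Theta(\lambda))=x^h\wt(\lambda),\quad
\ell_B(\Theta(\lambda))=\ell_A(\lambda),\quad \ell_A(\Theta(\lambda))=\ell_B(\lambda)+\eps_1h .
$$
\end{proposition}

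\begin{proof}
Since $A$ leads $B$, we have $\eps_1\in\{0,1\}$, and the four formulas follow from Lemma~\ref{lem:refl}.

If $\eps_1=0$, then $\Theta(\lambda)$ and $\lambda^*$ have the same word. If $\eps_1=1$, the word of $\Theta(\lambda)$ is that of $\lambda^*$ with $h$ $A$-letters placed in front. These letters are unmatched and do not affect the matching. In both cases, the $d=\ell_B(\lambda)-\ell_A(\lambda)$ changed letters are the last $d$ unmatched $A$-letters of $\Theta(\lambda)$.

Let $i_1,i_2,\dots$ be the indices of the unmatched $A$-letters of $\Theta(\lambda)$, read from right to left. Then $h=\sum_{k\le d}(b_{i_k}-a_{i_k})$, and
$$
\ell_A(\Theta(\lambda))-\ell_B(\Theta(\lambda))=d+\eps_1h=\sum_{k=1}^d\big(1+\eps_1(b_{i_k}-a_{i_k})\big).
$$
The left side and the sequence $(i_k)$ depend only on $\Theta(\lambda)$, and the summands are positive. Therefore $\Theta(\lambda)$ determines $d$, hence $h$, hence $\lambda^*$, and hence $\lambda$.
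\end{proof}

For example, let $A$ and $B$ be the odd and the even numbers, and let $\lambda=(6,5,4,2,2)$. In the word $2\,2\,4\,5\,6$, the $4$ is matched with the $5$, and $d=3$. Thus $\lambda^*=(5,5,4,1,1)$ and $\Theta(\lambda)=(5,5,4,1,1,1,1,1)$.

\begin{proof}[Proof of Theorem~\ref{th1}]
If $A$ leads $B$ and $x\ge1$, then $\Theta$ injects the overpartitions counted by $p_n(B,A;x,y)$ into those counted by $p_n(A,B;x,y)$ without decreasing any weight. This gives \eqref{eq:bias}.

Conversely, suppose that $H(k)<0$, and take $n=k(k+1)/2$. The only overpartition of $n$ with at least $k$ overlined parts is $(\overline k,\dots,\overline 2,\overline 1)$, and it has $\ell_A-\ell_B=H(k)$. As a polynomial in $y$, the difference $p_n(A,B;x,y)-p_n(B,A;x,y)$ thus has leading term $-y^k$. So \eqref{eq:bias} fails for large $y$.
\end{proof}

The map $\Theta$ never decreases the margin $|\ell_A-\ell_B|$, so \eqref{eq:bias} also holds if both sides are restricted to margins at least a given number. When $1\notin A$, it exchanges $\ell_A$ and $\ell_B$ exactly, and this has the following consequence.

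\begin{corollary}
Let $A_1,\dots,A_k$ be pairwise disjoint sets such that $A_i$ leads $A_{i+1}$ for $i<k$, and $1\notin A_1$. For a permutation $\sigma$ of $\{1,\dots,k\}$, let $P_n(\sigma)$ be the total weight of the overpartitions of $n$ with $\ell_{A_{\sigma(1)}}>\cdots>\ell_{A_{\sigma(k)}}$. If $x\ge1$, and $\sigma\le\sigma'$ in the Bruhat order, then $P_n(\sigma)\ge P_n(\sigma')$ for every $n$.
\end{corollary}

\begin{proof}
By the definition of the Bruhat order, we may assume that $\sigma'$ arises from $\sigma$ by exchanging two entries $\sigma(i)<\sigma(j)$ with $i<j$. None of the sets contains $1$. The map $\Theta$ for $A=A_{\sigma(i)}$ and $B=A_{\sigma(j)}$ therefore exchanges the counts of these two sets and preserves the others.
\end{proof}

The condition $1\notin A_1$ cannot be dropped. Take the classes $1,2,3$ modulo $3$, with $n=8$ and $(x,y)=(1,0)$. The order $(3,2,1)$ is realized by the partition $3+3+2$, while the order $(2,3,1)$ is not realized.

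\section{Weighted partitions with $x<1$}\label{sec3}

In this section $x<1$ and $y$ are fixed, $n$ tends to infinity along some sequence, and $A$ and $B$ may depend on $n$. The letter $c$ denotes positive constants, not always the same. All constants depend only on $x$, $y$ and the constants in the stated hypotheses. We put
$$
T=\lfloor1/t\rfloor,\qquad L=\log^2(1/t),\qquad \theta_1=Lt^{1/2},\qquad \tau_1=Lt^{3/2}.
$$
A quantity is \emph{negligible} if it is $O(t^C)$ for every fixed $C$; an example is $e^{-cL}$. The distance from $\alpha$ to $2\pi\bZ$ is written $\|\alpha\|$.

\subsection{Independent multiplicities}

We use Fristedt's conditioning device \cite{Fristedt}. Choose an overpartition at random, with probability proportional to $\wt(\lambda)e^{-t|\lambda|}$, and let $X_j$ be the total multiplicity of $j$. As in \eqref{eq:gf}, the $X_j$ are independent, and
$$
\bE e^{\ri\alpha X_j}=\varphi(jt,\alpha),\qquad \varphi(s,\alpha):=\frac{F(e^{-s+\ri\alpha})}{F(e^{-s})}.
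$$
The mean and variance of $X_j$ are $\mu(jt)$ and $v(jt)$. The series $F(u)$ has non-negative coefficients and radius of convergence greater than $1$, with $F(0)=1$ and $F'(0)>0$. It follows that $\mu(s)\asymp v(s)\asymp e^{-s}$ for $s\ge0$, and that $\bE X_j^3\ll e^{-jt}$. Moreover,
\begin{equation}\label{eq:phi}
|\varphi(jt,\alpha)|\le\big(1-2\bP(X_j=0)\bP(X_j=1)(1-\cos\alpha)\big)^{1/2}\le1-ce^{-jt}\|\alpha\|^2 .
\end{equation}

Let $N=\sum_jjX_j$ and $D=\sum_j\eps_jX_j$. Then $\bE N=n$, $\bE D=M$, $\Var D=V$, and
$$\beta_n=\bE(\sgn D\mid N=n).$$
By \eqref{eq:phi}, the function $\Phi(\theta,\tau)=\bE e^{\ri\theta D+\ri\tau N}=\prod_j\varphi(jt,\eps_j\theta+j\tau)$ satisfies
\begin{equation}\label{eq:S}
|\Phi(\theta,\tau)|\le e^{-cS(\theta,\tau)},\qquad S(\theta,\tau):=\sum_{j\ge1}e^{-jt}\|\eps_j\theta+j\tau\|^2 .
\end{equation}

\begin{lemma}\label{lem:U}
We have $U=\sum_i|e^{-a_it}-e^{-b_it}|$, where $e^{-\infty}=0$, and
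$$tV\ll U\ll V\ll1/t,\qquad |M|\ll U.$$
If $A$ leads $B$, then $M\asymp U$.
\end{lemma}

\begin{proof}
The number of $i$ for which exactly one of $a_i,b_i$ is at most $k$ equals $|H(k)|$. This gives the formula for $U$, and so $U\le\sum_{j\in A\cup B}e^{-jt}\asymp V\ll1/t$. For $j\in A\cup B$ we have $|H(j-1)|+|H(j)|\ge1$, where $H(0)=0$, whence $U\gg tV$. Finally, partial summation gives
\begin{equation}\label{eq:M}
M=\sum_{k\ge1}H(k)\Delta_k,\qquad \Delta_k:=\mu(kt)-\mu((k+1)t)\asymp te^{-kt},
\end{equation}
which proves the assertions about $M$.
\end{proof}

For any set $I$ of $K\ge2$ consecutive integers we have
\begin{equation}\label{eq:int}
\sum_{j\in I}\|j\tau\|^2\gg\min(K^3\|\tau\|^2,K).
\end{equation}
Indeed, if $\|\tau\|\ge2\pi/K$, then $\sum_{j\in I}(1-\cos j\tau)\ge K-\pi/\|\tau\|\ge K/2$. Otherwise put $d=\lfloor K/2\rfloor$. Each of $d$ disjoint pairs $\{j,j+d\}\subseteq I$ then contributes at least $d^2\|\tau\|^2/2$.

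\begin{lemma}\label{lem:local}
We have $\bP(N=n)\asymp t^{3/2}$ and $\int_{-\pi}^{\pi}|\Phi(0,\tau)|\rd\tau\ll t^{3/2}$. The part of this integral with $|\tau|\ge\tau_1$ is negligible. Moreover, for $h>0$,
\begin{equation}\label{eq:cheb}
\bP(|D-M|\ge h\mid N=n)\ll V/h^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $N=N_1+N_2$ and $D-M=Y_1+Y_2$, where the first summands come from $j\le T$, the second from $j>T$, and $\bE Y_1=\bE Y_2=0$. Apply \eqref{eq:phi} and \eqref{eq:int} to the intervals $[1,T]$ and $(T,2T]$. They show that the characteristic functions of $N_1$ and of $N_2$ are at most $\exp(-c\min(\tau^2t^{-3},t^{-1}))$ in modulus for $|\tau|\le\pi$. This proves the assertions about the integral, and gives $\max_k\bP(N_i=k)\ll t^{3/2}$ for $i=1,2$.

We have $\Var N\asymp t^{-3}$ and $\sum_jj^3\bE X_j^3\ll t^{-4}$, so $N$ is asymptotically normal by Lyapunov's theorem. Fourier inversion and dominated convergence now give $\bP(N=n)\sim(2\pi\Var N)^{-1/2}$.

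Finally, independence and Chebyshev's inequality give
$$\bP(|Y_1|\ge h/2,\ N=n)\le\bP(|Y_1|\ge h/2)\max_k\bP(N_2=k)\ll Vh^{-2}t^{3/2}.$$
The same holds with the two indices exchanged, and \eqref{eq:cheb} follows.
\end{proof}

For $\kappa=\pm1$ put
$$E_\kappa=\{j:\eps_j\ne\kappa\chi(j)\},\qquad W_\kappa=\sum_{j\in E_\kappa}e^{-jt},$$
and call $\kappa$ \emph{resonant} if $W_\kappa\le L^2$. Since $\rho_\kappa=\Phi(2\pi/3,-2\pi\kappa/3)$, the bound \eqref{eq:S} gives
\begin{equation}\label{eq:rho}
|\rho_\kappa|\le e^{-cW_\kappa}.
\end{equation}
Thus $\rho_\kappa$ is negligible unless $\kappa$ is resonant. Every $j$ prime to $3$ lies in $E_1\cup E_{-1}$, so for large $n$ at most one $\kappa$ is resonant. If one is, then $V\asymp1/t$, and hence $U\gg1$ by Lemma~\ref{lem:U}. In particular, $R\ll U$ whenever $V\gg1$.

\subsection{Estimates for the characteristic function}

We first locate the points where $\Phi$ can be large. Only three values of $\eps_j$ are available, and this is the reason why no modulus greater than $3$ appears. The \emph{box} about $(\theta_0,\tau_0)$ is the set where $\|\theta-\theta_0\|\le\theta_1$ and $\|\tau-\tau_0\|\le\tau_1$.

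\begin{lemma}\label{lem:arcs}
Let $n$ be large and $S(\theta,\tau)\le L$. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\|\tau\|\le\tau_1$;
\item $(\theta,\tau)$ lies in the box about $(\pi,\pi)$, and $V\asymp1/t$;
\item $(\theta,\tau)$ lies in the box about one of the points $\pm(2\pi/3,-2\pi\kappa/3)$, where $\kappa$ is resonant.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha_j=\eps_j\theta+j\tau$, so that $\sum_{j\le T}\|\alpha_j\|^2\ll L$. Let $1\le j\le T/2$ and $1\le d\le T/6$. Two of $\eps_j,\eps_{j+d},\eps_{j+2d},\eps_{j+3d}$ are equal. The difference of the corresponding $\alpha$'s is $d\tau$, $2d\tau$ or $3d\tau$. Therefore
$$\|6d\tau\|^2\ll\sum_{r=0}^3\|\alpha_{j+rd}\|^2 .$$
Summing over $j$ and $d$ gives $\sum_{d\le T/6}\|6d\tau\|^2\ll L$. By \eqref{eq:int}, we obtain $\tau=\tau_0+O(L^{1/2}t^{3/2})$ with $\tau_0\in\frac\pi3\bZ$. As $\sum_jj^2e^{-jt}\ll t^{-3}$, it follows that $S(\theta,\tau_0)\ll L$. We distinguish cases by the order of $\tau_0$ modulo $2\pi$. Order $1$ gives (a).

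If the order is $6$, then $j\tau_0$ runs through six points spaced $\pi/3$ apart. One of them is at distance at least $\pi/6$ from each of $0,\theta,-\theta$. This forces $S(\theta,\tau_0)\gg1/t$, a contradiction.

Suppose that the order is $2$. For odd $j$, the number $\|\eps_j\theta+j\tau_0\|$ equals $\|\theta-\pi\|$ if $\eps_j\ne0$, and equals $\pi$ otherwise. Hence $\|\theta-\pi\|\ll(Lt)^{1/2}$, and all but $O(L)$ odd $j\le T$ lie in $A\cup B$. This gives (b).

Suppose that the order is $3$. For $3\nmid j$ we have $\|\eps_j\theta+j\tau_0\|\ge\min_\pm\|\theta\pm2\pi/3\|$. Hence $\|\theta-\theta_0\|\ll(Lt)^{1/2}$ for some $\theta_0=\pm2\pi/3$, and so $S(\theta_0,\tau_0)\ll L$. Choose $\kappa$ with $\tau_0\equiv-\kappa\theta_0\pmod{2\pi}$. Then $S(\theta_0,\tau_0)=(2\pi/3)^2W_\kappa$, which gives (c).
\end{proof}

For the rest of this subsection, and for the next one, we assume
\begin{equation}\label{eq:hyp}
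V\gg1,\qquad U\ll\sqrt V .
\end{equation}
Then $U/\sqrt V\gg t$, so negligible errors are $o(U/\sqrt V)$. Put $J=L/t$. Deleting the elements greater than $J$ from $A$ and $B$ changes each of $M$, $V$, $U$, $R$, $\bE\sgn D$, $\bP(D=0)$ and $\beta_n$ by a negligible amount. For $\beta_n$ this uses $\bP(N=n)\asymp t^{3/2}$. We may therefore also assume that $A\cup B\subseteq[1,J]$.

To compare the conditioned and unconditioned models, we let the parameter $t$ become complex. For $|w-t|\le t^{5/4}$ put
$$\Psi(\theta,w)=\prod_{j\in A\cup B}\varphi(jw,\eps_j\theta),\qquad M(w)=\sum_{j\in A\cup B}\eps_j\mu(jw),\qquad Q(\theta,w)=e^{-\ri\theta M(w)}\Psi(\theta,w).$$

\begin{lemma}\label{lem:Psi}
For large $n$ these functions are holomorphic in $w$ on the disc $|w-t|\le t^{5/4}$. On this disc, for $|\theta|\le\pi$,
\begin{align}
|Q(\theta,w)|&\le e^{-cV\theta^2},&|Q(\theta,w)-Q(-\theta,w)|&\ll U\theta^2e^{-cV\theta^2},\label{eq:Q}\\
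|\Psi(\theta,w)|&\ll e^{-cV\theta^2},&|\Psi(\theta,w)-\Psi(-\theta,w)|&\ll U|\theta|e^{-cV\theta^2}.\label{eq:Psi}
\end{align}
\end{lemma}

\begin{proof}
Fix a compact convex neighbourhood $\Omega$ of $[0,1]$ that lies inside the disc of convergence of $F$ and contains no zero of $F$. For $u\in\Omega$ and $|\alpha|\le\pi$ put
$$\psi(u,\alpha)=\frac{F(ue^{\ri\alpha})}{F(u)}\exp\Big(-\ri\alpha\frac{uF'(u)}{F(u)}\Big).$$
We have $\psi(u,0)=1$ and $\partial_\alpha\psi(u,0)=0$ identically in $u$. Hence $\partial_u\psi=O(\alpha^2)$, and
\begin{equation}\label{eq:lip}
|\psi(u,\alpha)-\psi(u',\alpha)|\ll\alpha^2|u-u'|\qquad(u,u'\in\Omega).
\end{equation}

Let $u_j=e^{-jw}$ for $j\le J$, and $u_\infty=0$. Since $|jw-jt|\le Lt^{1/4}$, we have $u_j=(1+o(1))e^{-jt}$ uniformly. In particular $u_j\in\Omega$, which proves holomorphy. By \eqref{eq:phi} and \eqref{eq:lip},
\begin{equation}\label{eq:psij}
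|\psi(u_j,\alpha)|\le1-c\alpha^2e^{-jt}.
\end{equation}
For $a<b\le J$ we have $|u_a-u_b|\le|w|\int_a^b|e^{-\xi w}|\rd\xi\ll e^{-at}-e^{-bt}$, and the resulting bound also holds for $b=\infty$. Lemma~\ref{lem:U} thus gives
\begin{equation}\label{eq:pairs}
\sum_i|u_{a_i}-u_{b_i}|\ll U .
\end{equation}

As $\psi(0,\alpha)=1$, we can write $Q(\theta,w)=\prod_i\psi(u_{a_i},\theta)\psi(u_{b_i},-\theta)$. The first bound in \eqref{eq:Q} follows from \eqref{eq:psij}. To pass from $Q(\theta,w)$ to $Q(-\theta,w)$, exchange $u_{a_i}$ and $u_{b_i}$ for one $i$ at a time. By \eqref{eq:lip}, the $i$th factor changes by $O(\theta^2|u_{a_i}-u_{b_i}|)$. By \eqref{eq:psij}, the product of the other factors is $O(e^{-cV\theta^2})$. Summing with \eqref{eq:pairs} gives the second bound.

The function $uF'(u)/F(u)$ is Lipschitz on $\Omega$ and equals $\mu(s)$ at $u=e^{-s}$. So \eqref{eq:pairs} also gives $M(w)\ll U\ll\sqrt V$. Consequently $e^{|\theta M(w)|}e^{-cV\theta^2}\ll e^{-cV\theta^2/2}$. Together with \eqref{eq:Q} and $|\sin z|\le|z|e^{|z|}$, this proves \eqref{eq:Psi}.
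\end{proof}

\subsection{Proof of Theorem~\ref{th4}}

We first determine the effect of conditioning, without assuming that $V\to\infty$.

\begin{proposition}\label{prop:cond}
Under \eqref{eq:hyp},
$$\beta_n=\bE\sgn D+2R\,\bP(D=0)+o(U/\sqrt V).$$
\end{proposition}

\begin{proof}
For an integer $d$ we have $\sgn d=\frac1{2\pi}\int_{-\pi}^\pi\sin(d\theta)\cot(\theta/2)\rd\theta$. Hence
\begin{equation}\label{eq:inv}
\beta_n\bP(N=n)=\frac1{8\pi^2\ri}\int_{-\pi}^\pi\int_{-\pi}^\pi\big(\Phi(\theta,\tau)-\Phi(-\theta,\tau)\big)\cot\frac\theta2\,e^{-\ri n\tau}\rd\theta\rd\tau .
\end{equation}

\emph{The strip $|\tau|\le\tau_1$.} Here $\Phi(\theta,\tau)=\Phi(0,\tau)\Psi(\theta,t-\ri\tau)$. Define
$$
I_1(w)=\frac1{4\pi\ri}\int_{-\pi}^\pi\big(\Psi(\theta,w)-\Psi(-\theta,w)\big)\cot\frac\theta2\rd\theta,\qquad
I_0(w)=\frac1{2\pi}\int_{-\pi}^\pi\Psi(\theta,w)\rd\theta .
$$
Then $I_1(t)=\bE\sgn D$ and $I_0(t)=\bP(D=0)$. By \eqref{eq:Psi}, we have $I_1\ll U/\sqrt V$ and $I_0\ll1/\sqrt V$ on the disc of radius $t^{5/4}$ about $t$. Since $\tau_1=o(t^{5/4})$, Cauchy's estimate gives, uniformly for $|\tau|\le\tau_1$,
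$$I_1(t-\ri\tau)=I_1(t)+o(U/\sqrt V),\qquad I_0(t-\ri\tau)=I_0(t)+o(1/\sqrt V).$$
By Lemma~\ref{lem:local}, the contribution of the strip to \eqref{eq:inv} is therefore
\begin{equation}\label{eq:strip}
\frac1{2\pi}\int_{-\tau_1}^{\tau_1}I_1(t-\ri\tau)\Phi(0,\tau)e^{-\ri n\tau}\rd\tau=\bP(N=n)\big(\bE\sgn D+o(U/\sqrt V)\big).
\end{equation}
In the same way,
\begin{equation}\label{eq:strip0}
\frac1{4\pi^2}\int_{-\tau_1}^{\tau_1}\int_{-\pi}^\pi\Phi(\theta,\tau)e^{-\ri n\tau}\rd\theta\rd\tau=\bP(N=n)\big(\bP(D=0)+o(1/\sqrt V)\big).
\end{equation}

\emph{The region $|\tau|>\tau_1$, $|\theta|\le1$.} By \eqref{eq:S} and Lemma~\ref{lem:arcs}, the difference $\Phi(\theta,\tau)-\Phi(-\theta,\tau)$ is $O(e^{-cL})$ here. It is also at most $2|\theta|\,\bE|D|\ll|\theta|/t$ in modulus. The geometric mean of these two bounds shows that the contribution is negligible.

\emph{The region $|\tau|>\tau_1$, $|\theta|>1$.} By symmetry in $\theta$, the contribution equals
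$$\frac1{4\pi^2\ri}\iint\Phi(\theta,\tau)\cot\frac\theta2\,e^{-\ri n\tau}\rd\theta\rd\tau$$
over this region. Up to a negligible error, only the boxes in Lemma~\ref{lem:arcs}(b) and~(c) contribute. If either case occurs, then $V\asymp1/t$ and $U\gg1$, so errors of size $o(t^2)$ are admissible. In the box about $(\pi,\pi)$ we have $\cot(\theta/2)\ll\theta_1$. Its contribution is thus $O(\theta_1^2\tau_1)=o(t^2)$.

Now let $\kappa$ be resonant, and put $(\theta_0,\tau_0)=(2\pi/3,-2\pi\kappa/3)$. For $j\notin E_\kappa$ we have $\eps_j\theta_0+j\tau_0\in2\pi\bZ$. For $j\in E_\kappa$ we use
$$|\varphi(s,\alpha+\alpha')-\varphi(s,\alpha)\varphi(s,\alpha')|\le2\mu(s)|\alpha'|,$$
which holds because $|\partial_\alpha\varphi|\le\mu(s)$ and $\varphi(s,0)=1$. All factors have modulus at most $1$. Hence, for $|\theta|\le\theta_1$ and $|\tau|\le\tau_1$,
$$
\Phi(\theta_0+\theta,\tau_0+\tau)-\rho_\kappa\Phi(\theta,\tau)\ll\sum_{j\in E_\kappa}e^{-jt}(\theta_1+j\tau_1)\ll L^4t^{1/2}.
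$$
Here the terms with $j>J$ are negligible, and the others sum to at most $W_\kappa(\theta_1+J\tau_1)$.

The box has area $4L^2t^2$, and the cotangent equals $1/\sqrt3+O(\theta_1)$ on it. By \eqref{eq:Psi}, the part of \eqref{eq:strip0} with $|\theta|>\theta_1$ is negligible. So the box about $(\theta_0,\tau_0)$ contributes
$$\frac{\omega^{\kappa n}\rho_\kappa}{\ri\sqrt3}\,\bP(N=n)\bP(D=0)+o(t^2).$$
The opposite box contributes the complex conjugate. Together they give the term of $2R\,\bP(N=n)\bP(D=0)$ that belongs to $\kappa$. The term belonging to a non-resonant $\kappa$ is negligible by \eqref{eq:rho}. Adding \eqref{eq:strip} and dividing by $\bP(N=n)$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Write $Q(\theta)=Q(\theta,t)$, which is the characteristic function of $D-M$, and put $z=M/\sqrt V=O(1)$. We have $\sum_{j\in A\cup B}\bE X_j^3\ll V$ and $V\to\infty$, so Lyapunov's theorem gives $Q(\xi/\sqrt V)\to e^{-\xi^2/2}$. By \eqref{eq:Q} and dominated convergence,
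$$\bP(D=0)=\frac1{2\pi}\int_{-\pi}^\pi e^{\ri M\theta}Q(\theta)\rd\theta=\frac{e^{-z^2/2}+o(1)}{\sqrt{2\pi V}}.$$
Similarly,
$$\bE\sgn D=\frac1{2\pi}\int_{-\pi}^\pi\big(\sin(M\theta)\re Q(\theta)+\cos(M\theta)\im Q(\theta)\big)\cot\frac\theta2\rd\theta .$$
The second bound in \eqref{eq:Q} shows that the term with $\im Q$ contributes $O(U/V)$. In the other term, put $\theta=\xi/\sqrt V$ and use $|\sin(z\xi)/\xi|\le|z|$. By dominated convergence, its contribution is
$$\frac1\pi\int_{-\infty}^\infty\frac{\sin(z\xi)}\xi e^{-\xi^2/2}\rd\xi+o(|z|)=\erf\Big(\frac z{\sqrt2}\Big)+o(|z|).$$
Since $M\ll U$ and $R\ll U$, the theorem follows from Proposition~\ref{prop:cond}.
\end{proof}

\subsection{Proofs of Theorems~\ref{th2} and~\ref{th3}}

We no longer assume \eqref{eq:hyp}, or that $A\cup B\subseteq[1,J]$. The next lemma reduces the sign of the bias to a comparison of $M$ with $R$.

\begin{lemma}\label{lem:crit}
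Suppose that $A$ leads $B$, that $V\gg1$, and that $\limsup|R|/M<1$. Then $\beta_n>0$ for all large $n$.
\end{lemma}

\begin{proof}
Recall that $M\asymp U\ll V$. If the lemma fails, there is a subsequence on which $\beta_n\le0$ and one of the following three cases holds.

If $M/\sqrt V\to\infty$, then \eqref{eq:cheb} with $h=M$ gives $\beta_n\to1$.

If $M/\sqrt V$ is bounded and $V\to\infty$, we apply Theorem~\ref{th4}. Since $\erf(z/\sqrt2)\ge\sqrt{2/\pi}\,ze^{-z^2/2}$ for $z\ge0$, it gives
$$\beta_n\ge\sqrt{\frac2{\pi V}}\,e^{-M^2/(2V)}(M-|R|)+o\Big(\frac M{\sqrt V}\Big)>0 .$$

If $V$ is bounded, then \eqref{eq:hyp} holds and neither $\kappa$ is resonant. Proposition~\ref{prop:cond} gives $\beta_n=\bE\sgn D+o(U)$. The map $\lambda\mapsto\lambda^*$ of Lemma~\ref{lem:refl} preserves $\ell_{A\cup B}$ and does not decrease probability. Each value of $\ell_{A\cup B}$ therefore makes a non-negative contribution to $\bE\sgn D$. Keeping only the value $1$, we obtain
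$$\bE\sgn D\ge(x+y)\sum_{j\ge1}\eps_je^{-jt}\prod_{k\in A\cup B}F(e^{-kt})^{-1}\ge(x+y)Ue^{-O(V)}\gg U .$$

Each case contradicts $\beta_n\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
In (i) we have $V\gg1$. Both $W_1$ and $W_{-1}$ tend to infinity, so $R\to0$ by \eqref{eq:rho}. For those $n$ at which some $\kappa$ is resonant, we have $M\gg1$. For the other $n$, the quantity $R$ is negligible and $M\gg t$. Thus $R=o(M)$, and Lemma~\ref{lem:crit} applies.

In (ii) the function $H$ is eventually periodic, with mean value $\kappa/3+\sum_j\eta_j$. Hence $U=O(1)$. Using \eqref{eq:M} and $\int_0^\infty v(s)\rd s=\mu_0$, we get
$$M\to\mu_0\Big(\frac\kappa3+\sum_j\eta_j\Big),\qquad V\sim\frac{2\mu_0}{3t}.$$
Moreover, $\rho_\kappa\to\prod_jF(\omega^{\eta_j})/F(1)$ and $\rho_{-\kappa}\to0$. The formula now follows from Theorem~\ref{th4}.
\end{proof}

For Theorem~\ref{th2} we need explicit lower bounds for $M$ in the resonant case.

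\begin{lemma}\label{lem:low}
Suppose that $A$ leads $B$ and that $\kappa$ is resonant. Let $j_1$ and $j_2$ be the smallest and second smallest elements of $E_\kappa$, with a missing element read as $\infty$ and $\mu(\infty)=0$. Then
$$
M\ge\begin{cases}\frac23\mu_0-o(1)&\text{if }\kappa=-1,\\[2pt] \frac13\mu_0+\mu(j_1t)-\mu(j_2t)-o(1)&\text{if }\kappa=1.\end{cases}
$$
\end{lemma}

\begin{proof}
Put $G(k)=\sum_{j\le k}(\eps_j-\kappa\chi(j))$. Then $H(k)=G(k)+\kappa$ for $k\equiv1\pmod3$, and $H(k)=G(k)$ otherwise. In particular $G\ge-1$, and \eqref{eq:M} gives
$$M=\frac{\kappa\mu_0}3+\sum_{k\ge1}G(k)\Delta_k+o(1).$$
Call $k$ good if neither $k+1$ nor $k+2$ lies in $E_\kappa$. The sum of $\Delta_k$ over the other $k$ is $O(tW_\kappa)=o(1)$. For good $k$ we have $G(k)=G(k+1)=G(k+2)$, while $H\ge0$ at all three points.

If $\kappa=-1$, this forces $G(k)\ge1$ for every good $k$. As $\sum_k\Delta_k\to\mu_0$, the first bound follows. If $\kappa=1$, it forces $G(k)\ge0$ for every good $k$. Since $G(k)\ne0$ for $j_1\le k<j_2$, we have $G(k)\ge1$ for the good $k$ in that range. The second bound follows.
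\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Here $(x,y)=(0,1)$, so $\mu(s)=1/(e^s+1)$, $\mu_0=1/2$ and $t\sim\pi/\sqrt{12n}$.

Suppose first that $A$ has no element up to $k=\lfloor3\sqrt n\rfloor$. Then neither has $B$. We use the known fact that the symmetric polynomial $\prod_{j\le k}(1+q^j)$ has unimodal coefficients; see \cite{Stanley,Proctor}. Its coefficients are therefore non-decreasing up to degree $\lfloor k(k+1)/4\rfloor\ge n$. Let $c_i$ count the partitions of $i$ into distinct parts outside $A\cup B$. Then
$$(1-q)\sum_{i\ge0}c_iq^i=(1-q)\prod_{j\le k}(1+q^j)\prod_{\substack{j>k\\ j\notin A\cup B}}(1+q^j),$$
and so $c_0\le c_1\le\cdots\le c_n$. Let $\nu$ run through the partitions into distinct parts from $A\cup B$ with $|\nu|\le n$ and $\ell_B(\nu)>\ell_A(\nu)$. Regarding all parts as overlined, Lemma~\ref{lem:refl} gives
$$d_n(B,A)=\sum_\nu c_{n-|\nu|}\le\sum_\nu c_{n-|\nu^*|}\le d_n(A,B).$$

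It remains to prove strict inequality for large $n$ when $\min A\le3\sqrt n$. If no absolute threshold exists, there is a sequence of pairs satisfying the hypotheses, with $n\to\infty$ and $\beta_n\le0$. Along it $V\gg1$. We pass to a subsequence on which the set of resonant $\kappa$ is constant. By Lemma~\ref{lem:crit}, we reach a contradiction once we show that $\limsup|R|/M<1$. If neither $\kappa$ is resonant, this holds because $R$ is negligible and $M\gg t$.

Otherwise, put $\delta(s)=\frac12-\mu(s)=\frac12\tanh(s/2)\le s/4$. A direct calculation gives
$$|\varphi(s,\pm2\pi/3)|=r(\delta(s)),\qquad r(\delta):=\sqrt{\tfrac14+3\delta^2}.$$
Each $j\in E_\kappa$ contributes the factor $r(\delta(jt))\le1$ to $|\rho_\kappa|$.

If $\kappa=-1$ is resonant, then $1\in E_{-1}$, because $\eps_1\ge0$. Hence $|R|\le\frac1{2\sqrt3}+o(1)$, whereas $M\ge\frac13-o(1)$ by Lemma~\ref{lem:low}. Since $\frac1{2\sqrt3}<\frac13$, this case is settled.

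If $\kappa=1$ is resonant, put $\delta_i=\delta(j_it)$ for $i=1,2$. When $j_2=\infty$, this means $\delta_2=\frac12$ and $r(\delta_2)=1$. By hypothesis $j_1\le\sqrt n/3$, so $\delta_1\le\pi/(12\sqrt{12})+o(1)<0.08$. It follows that $r(\delta_1)^2/\sqrt3<0.156$. Since $0\le r'\le\sqrt3$ and $r(\delta_1)\le1$, we obtain
$$|R|\le\frac{r(\delta_1)r(\delta_2)}{\sqrt3}+o(1)\le0.156+(\delta_2-\delta_1)+o(1).$$
On the other hand, Lemma~\ref{lem:low} gives $M\ge\frac16+(\delta_2-\delta_1)-o(1)$. Thus $M-|R|\ge0.01$ for large $n$. As $R$ is bounded, this case is settled too.

Finally, a fixed pair with $\eps\ne\chi$ has $\eps_j\ne\chi(j)$ for some $j\le\sqrt n/3$ once $n$ is large. For $\eps=\chi$, Theorem~\ref{th3}(ii) gives
$$\beta_n=(3/n)^{1/4}\Big(\frac16+\frac{\chi(n)}2+o(1)\Big),$$
in agreement with \cite{BMRS}. This is negative for large $n\equiv2\pmod3$.
\end{proof}

\section{Remarks on periodic sets and on sharpness}\label{sec4}

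Theorem~\ref{th4} also decides many races in which neither set leads the other.

\begin{corollary}
Let $0\le x<1$. Let each of $A$ and $B$ be a union of $k\ge1$ residue classes modulo $m$, and suppose that $\eps\ne\pm\chi$. Then, as $n\to\infty$,
$$\beta_n=\Big(-\frac1m\sum_{j=1}^mj\eps_j+o(1)\Big)\sqrt{\frac{m\mu_0}{\pi k}}\Big(\frac\gamma n\Big)^{1/4}.$$
\end{corollary}

\begin{proof}
The function $H$ is periodic, with mean value $\overline H=-\frac1m\sum_{j=1}^mj\eps_j$. Hence $U=O(1)$, $M\to\mu_0\overline H$ and $V\sim2k\mu_0/(mt)$. Also $R\to0$ by \eqref{eq:rho}. Now apply Theorem~\ref{th4}.
\end{proof}

For $k=1$ and distinct parts, this recovers the leading term of the bias found in \cite{BMRS}. For another example, let $p>3$ be a prime with $p\equiv3\pmod4$, and let $A$ and $B$ be the quadratic residues and non-residues modulo $p$. By Dirichlet's class number formula, $\overline H$ is the class number $h(-p)$ of $\mathbb Q(\sqrt{-p})$. The residues therefore win for all large $n$, with
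$$\frac{d_n(A,B)-d_n(B,A)}{p_n(0,1)}\sim h(-p)\sqrt{\frac p{p-1}}\,(12n)^{-1/4}.$$

\begin{remark}
The bound $\sqrt n/3$ in Theorem~\ref{th2} cannot be replaced by $3\sqrt n/2$. Let $n\equiv2\pmod3$. Start from the classes $1$ and $2$ modulo $3$, and delete from $B$ one element $b\sim1.45\sqrt n$. Then $A$ still leads $B$, and
$$M=\tfrac16+\mu(bt)+o(1),\qquad R=-\tfrac12\big(1-\mu(bt)\big)+o(1).$$
The limit of $\mu(bt)$ is less than $2/9$, so the limit of $M+R$ is negative. By Theorem~\ref{th4}, $\beta_n<0$ for large $n$.
\end{remark}

\begin{remark}
Two questions are left open. The first is the least admissible value of $n_0$ in Theorem~\ref{th2}. The second is the sign of the bias when the main term in Theorem~\ref{th3}(ii) vanishes. This happens, for example, for the classes $1$ and $2$ modulo $3$ when $\mu_0=3/2$ and $n\equiv2\pmod3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Andrews} G. E. Andrews, On a partition problem of H. L. Alder, \emph{Pacific J. Math.} \textbf{36} (1971), 279--284.

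\bibitem{BBDMS} K. Banerjee, S. Bhattacharjee, M. G. Dastidar, P. J. Mahanta and M. P. Saikia, Parity biases in partitions and restricted partitions, \emph{European J. Combin.} \textbf{103} (2022), 103522.

\bibitem{BMRS} K. Bringmann, S. H. Man, L. Rolen and M. Storzer, Asymptotics of parity biases for partitions into distinct parts via Nahm sums, arXiv:2305.02928.

\bibitem{dBTK} N. G. de Bruijn, C. van Ebbenhorst Tengbergen and D. Kruyswijk, On the set of divisors of a number, \emph{Nieuw Arch. Wiskunde} (2) \textbf{23} (1951), 191--193.

\bibitem{Chern} S. Chern, Further results on biases in integer partitions, \emph{Bull. Korean Math. Soc.} \textbf{59} (2022), 111--117.

\bibitem{CL} S. Corteel and J. Lovejoy, Overpartitions, \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 1623--1635.

\bibitem{DS} C. Dartyge and M. Szalay, Dominant residue classes concerning the summands of partitions, \emph{Funct. Approx. Comment. Math.} \textbf{37} (2007), 65--96.

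\bibitem{Fristedt} B. Fristedt, The structure of random partitions of large integers, \emph{Trans. Amer. Math. Soc.} \textbf{337} (1993), 703--735.

\bibitem{GK} C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem, \emph{J. Combin. Theory Ser. A} \textbf{20} (1976), 80--88.

\bibitem{KK} B. Kim and E. Kim, Biases in integer partitions, \emph{Bull. Aust. Math. Soc.} \textbf{104} (2021), 177--186.

\bibitem{KKL} B. Kim, E. Kim and J. Lovejoy, Parity bias in partitions, \emph{European J. Combin.} \textbf{89} (2020), 103159.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Le mono\"ide plaxique, in: \emph{Noncommutative Structures in Algebra and Geometric Combinatorics}, Quad. Ricerca Sci. 109, CNR, Rome, 1981, 129--156.

\bibitem{LZ1} J. Li and S. Zhao, On the biases and asymptotics of partitions with finite choices of parts, \emph{European J. Combin.} (2026).

\bibitem{LZ2} J. Li and S. Zhao, On arithmetic-progression biases in random partitions: limiting laws and the Li--Zhao conjecture, arXiv:2610.30700.

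\bibitem{Man} S. H. Man, Distributions of parity differences and biases in partitions into distinct parts, arXiv:2306.11909.

\bibitem{Proctor} R. A. Proctor, Solution of two difficult combinatorial problems with linear algebra, \emph{Amer. Math. Monthly} \textbf{89} (1982), 721--734.

\bibitem{SZ} M. J. Schlosser and N. H. Zhou, Residue class biases in unrestricted partitions, partitions into distinct parts, and overpartitions, arXiv:2408.14365.

\bibitem{Stanley} R. P. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property, \emph{SIAM J. Algebraic Discrete Methods} \textbf{1} (1980), 168--184.

\end{thebibliography}

\end{document}
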